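\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On balanced Hermitian threefolds with weakly parallel Bismut torsion}
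\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Zheng described the compact balanced threefolds with parallel Bismut torsion. We classify the compact balanced threefolds on which only the trace-free part of the covariant derivative of the torsion vanishes. They form five families. One family contains a five-parameter deformation of the Fubini--Study metric of $\PP^3$, whose general member has finitely many holomorphic isometries and a torsion that degenerates along a Kummer quartic. Neither of the two irreducible conditions in our hypothesis can be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Let $(M^n,g)$ be a connected Hermitian manifold with Chern torsion $T$ and Bismut connection $\nabla^b$. The metric is called {\em Bismut torsion parallel} ({\em BTP}) when the torsion of $\nabla^b$ is $\nabla^b$-parallel, which amounts to $\nabla^bT=0$. The general theory of these metrics is developed in \cite{ZZ1}.

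In \cite[Theorem 1.1]{ZZ2}, Zhao and Zheng sorted the compact non-K\"ahler balanced BTP threefolds by the rank of the tensor $B_{i\bar j}=\sum_{r,s}T^j_{rs}\ov{T^i_{rs}}$. Rank $3$ gives quotients of $SL(2,\C)$, rank $1$ is the Fano case, and rank $2$ gives the threefolds {\em of middle type}. Earlier results in real dimension six are in \cite{AFS,Al,Sch}. In higher dimensions, BTP metrics have been studied under homogeneity or curvature assumptions \cite{PZ,BP,WZ}, and Ni \cite{Ni} has found a local normal form for metrics whose torsion is parallel for the Chern connection. In all these settings the whole torsion is parallel, so its algebraic type is the same at every point.

Here we keep only a part of the equation. On a balanced threefold, $\nabla^bT$ splits under $U(3)$ into three irreducible components $N$, $\Sigma$, $S^b$ (Lemma \ref{lem:dec}). The component $N$ is the derivative in the $(1,0)$ directions, $\Sigma$ is the trace-free part of the derivative in the $(0,1)$ directions, and $S^b$ is a multiple of the trace $\sum_l\nabla^b_{\bar l}T^j_{lk}$.

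\begin{definition}
A balanced threefold is {\bf weakly BTP} if the trace-free part of $\nabla^bT$ vanishes, that is, if $N=0$ and $\Sigma=0$.
\end{definition}

The tensors $N$ and $\Sigma$ are the same for all connections on the Gauduchon line through the Chern and Bismut connections. So we retain exactly that part of the BTP equation which does not depend on the choice of connection. It does not force $|T|$ or the rank of $B$ to be constant.

To state the result we need a family of metrics. Fix a volume element of $\C^4$, and let $q$ be the symmetric bilinear form that the wedge product defines on $\E=\Lambda^2\C^4$. For $p=[Z]\in\PP^3$ put $W_p=Z\wedge\C^4\subset\E$. Given a Hermitian form $H$ on $\E$, possibly indefinite or degenerate, let
\begin{equation}\label{eq:gH}
D_H=\{p\in\PP^3 : H|_{W_p}>0\},\qquad
g_H=\frac{H(Z\wedge dZ,\,Z\wedge dZ)}{\det\big(H(Z\wedge v_i,Z\wedge v_j)\big)_{1\le i,j\le3}},
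\end{equation}
where $v_1,v_2,v_3$ are any vectors such that $Z\wedge v_1\wedge v_2\wedge v_3$ is the volume element. We call $g_H$ a {\em Klein metric}. In coordinates with $q(x,x)=\sum_{i=1}^6x_i^2$, we write $(D_h,g_h)$ when $H(x,x)=\sum h_i|x_i|^2$ with $h_1\le\dots\le h_6$. We say that $h$ is {\em admissible} if either
\begin{itemize}
\item[(a)] $h_1+h_2>0$, or
\item[(b)] $h_3>0$ and $-h_1=h_2=\dots=h_{k+1}<h_{k+2}$ for some $k\in\{1,2,3\}$.
\end{itemize}

\begin{theorem}\label{thm:main}
A compact non-K\"ahler balanced threefold $(M^3,g)$ is weakly BTP if and only if it is one of the following.
\begin{enumerate}
\item A Chern flat threefold.
\item A {\bf Klein threefold}, meaning that its universal cover is that of $(D_h,g_h)$ for an admissible $h$. In case {\rm (a)}, $M=D_h=\PP^3$. In case {\rm (b)}, $D_h\subset\PP^3$ is the twistor space of $S^4\setminus S^{k-1}$.
\item The twistor space of a compact anti-self-dual Einstein four-manifold, with scalar curvature of any sign, carrying the submersion metric with round fibers of any constant radius.
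\item A threefold on which locally $g=g_X+|dz+\beta|^2$, where $(X,g_X)$ is a hyperk\"ahler surface and $\beta$ is a holomorphic $1$-form on $X$ such that $d\beta$ is non-zero and parallel.
\item A BTP threefold of middle type.
\end{enumerate}
More precisely, let $r$ be the maximal rank of $B$. If $r=3$, then {\rm (1)} or {\rm (2)} holds. If $r=2$, then {\rm (1)}, {\rm (2)} or {\rm (5)} holds. If $r=1$, then {\rm (3)} or {\rm (4)} holds.
\end{theorem}

Thus the weaker hypothesis still leads to a short list, and non-constant torsion occurs only in family (2). In case (a) this family gives, up to scaling, five parameters of distinct balanced metrics on $\PP^3$, with the Fubini--Study metric at $h=(1,\dots,1)$. For general $h$, the rank of $B$ is $3$ off a Kummer quartic surface, $2$ at its smooth points, and $1$ at its sixteen nodes. Every $h$ in case (b) yields compact quotients as well (Proposition \ref{prop:ex}).

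By Boothby \cite{Bo}, the manifolds in (1) are covered by complex Lie groups with left-invariant metrics. Those in (4) have parallel Chern torsion, and \cite{Ni} contains a compact example over a K3 surface. Theorem \ref{thm:main} identifies the manifolds in (2a) and (3) globally. In the other cases it gives the universal cover or the local structure, and we do not enumerate the deck groups.

Imposing $S^b=0$ recovers the trichotomy of \cite{ZZ2}, with one correction.

\begin{corollary}\label{cor:btp}
A compact non-K\"ahler balanced BTP threefold is a quotient of $SL(2,\C)$ with a multiple of its standard metric, or is of middle type, or is the flag threefold or $\PP^3$. On each of the last two, the metric is a twistor metric, unique up to scaling and holomorphic isometry.
\end{corollary}

The space $\PP^3$ is missing from \cite[Theorem 1.1(2)]{ZZ2}; see Remark \ref{rem:P3}. Its BTP metric is not new \cite{Al,AFS,PZ}. Our second result shows that Theorem \ref{thm:main} covers every condition defined by the vanishing of two components, and that its conclusion fails if only one vanishes.

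\begin{theorem}\label{thm:two}
If $S^b$ and one of $N$, $\Sigma$ vanish on a compact balanced threefold, then it is BTP. For each of $N$, $\Sigma$, $S^b$, there is a compact balanced threefold on which that component vanishes and the other two do not.
\end{theorem}

\begin{remark}
Writing the torsion of a balanced threefold as a symmetric matrix is due to Zhou and Zheng \cite{ZhouZ}, and the frames in \S\ref{sec:one} and \S\ref{sec:two} are those of \cite{ZZ2}. Curvature formulas related to those of \S\ref{sec:weak} appear in \cite{CL}. For BTP metrics, the twistor argument of \S\ref{sec:one} goes back to \cite{Al,AFS}. Formula \eqref{eq:gH} is close to Timorin's treatment \cite{Ti} of the K\"ahler Beltrami problem, where a metric is divided by a power of its determinant to make it constant along complex lines.
\end{remark}

In \S\ref{sec:weak} we show that the curvature has a rigid form, which we call projective type, wherever the torsion is sufficiently non-degenerate. The remaining types of torsion are treated in \S\ref{sec:one} and \S\ref{sec:two}. In \S\ref{sec:klein} we identify the metrics of projective type with the Klein metrics, decide which of them have compact quotients, and prove Theorem \ref{thm:main} and Corollary \ref{cor:btp}. Theorem \ref{thm:two} is proved in \S\ref{sec:other}.

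\section{Weakly BTP threefolds}\label{sec:weak}

Let $\nabla$ be the Chern connection and $e$ a local unitary frame with dual coframe $\vp$. Repeated indices are summed unless we say otherwise. We write $\vp_{i\bar j}=\vp_i\wedge\ov\vp_j$, $\nabla_k=\nabla_{e_k}$, $\nabla^l=\nabla_{\bar e_l}$, and
\[
\nabla e_i=\theta_{ij}e_j,\qquad d\vp_j=-\theta_{ij}\wedge\vp_i+\tfrac12T^j_{ik}\,\vp_i\wedge\vp_k,\qquad R(e_k,\bar e_l)e_i=R^{lj}_{ki}e_j .
\]
The first and second Chern Ricci tensors are the Hermitian endomorphisms $\rho^l_k=R^{li}_{ki}$ and $(\rho')^j_i=R^{kj}_{ki}$.

Put $T^j_{ik}=\epsilon_{ikm}A^{mj}$, where $\epsilon$ is the sign of the permutation. The metric is balanced exactly when $A$ is symmetric, and we assume this from now on. Then $A$ is a section of $S^2T_M\otimes K_M$, so
\begin{equation}\label{eq:DA}
\nabla A^{ij}=dA^{ij}+\theta_{pi}A^{pj}+\theta_{pj}A^{ip}-(\tr\theta)A^{ij}.
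\end{equation}
Its metric dual $Q_{ij}=\ov{A^{ij}}$ is a section of $S^2T^*_M\otimes K_M^{-1}$, and $B=2AQ$. At any point $A$ can be made diagonal and non-negative by a unitary change of frame \cite[Lemma 2.1]{ZZ2}. The splitting $\C^3\otimes S^2\C^3=S^3\C^3\oplus\mathfrak{sl}(3,\C)$ lets us write uniquely
\begin{equation}\label{eq:dec}
\nabla_kA^{ij}=N^{ij}_k,\qquad \nabla^lA^{ij}=\Sigma^{lij}+\epsilon^{lip}S^j_p+\epsilon^{ljp}S^i_p,
\end{equation}
with $\Sigma$ totally symmetric and $\tr S=0$.

\begin{lemma}\label{lem:dec}
On a balanced threefold, $N$ is trace-free and $3S=\rho'-\rho$. In particular $S$ is Hermitian. The derivative $\nabla^bA$ is given by \eqref{eq:dec} with the same $N$ and $\Sigma$, and with $S$ replaced by $S^b=S+\frac12B_0$, where $B_0$ is the trace-free part of $B$.
\end{lemma}

\begin{proof}
Let $T_k=T(e_k,\cdot)$. Then $\nabla^b_{e_k}=\nabla_k-T_k$ and $\nabla^b_{\bar e_l}=\nabla^l+T_l^*$. Since $\tr T_k=0$ and $\epsilon_{kpm}A^{mi}A^{pj}$ is skew in $i,j$, we have $T_k\cdot A=0$. Also
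$(T_l^*\cdot A)^{ij}=\frac12(\epsilon^{lip}B^j_p+\epsilon^{ljp}B^i_p)$.
This gives the last assertion.

The equality $T_k\cdot A=0$ is the Jacobi identity for $T$. So the $(3,0)$-part of the first Bianchi identity says that the cyclic sum of $\nabla_iT^l_{jk}$ vanishes, that is, $N^{kj}_k=0$. The $(2,1)$-part reads
\begin{equation}\label{eq:bianchi}
R^{lj}_{ki}-R^{lj}_{ik}=\nabla^lT^j_{ik}=\epsilon_{ikm}\Sigma^{lmj}+2(\delta^l_kS^j_i-\delta^l_iS^j_k)+\delta^j_iS^l_k-\delta^j_kS^l_i .
\end{equation}
Contracting $j$ with $i$ gives $R^{li}_{ik}=\rho^l_k$, and by conjugation $R^{ij}_{ki}=\rho^j_k$. Contracting $l$ with $i$ then gives $\rho-\rho'=-3S$.
\end{proof}

Until the end of \S\ref{sec:two} we assume that $g$ is weakly BTP. The equation $N=0$ means that {\em $Q$ is holomorphic}. Hence $B$ has its maximal rank $r$ outside a proper analytic subset, and if $g$ is not K\"ahler, then $M'=\{A\ne0\}$ is connected and dense. By \eqref{eq:bianchi} and because $S$ is Hermitian, the tensor $K$ defined by
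\begin{equation}\label{eq:K}
R^{lj}_{ki}=K^{lj}_{ki}+\delta^l_kS^j_i-\delta^l_iS^j_k-\delta^j_kS^l_i
\end{equation}
has all the symmetries of a K\"ahler curvature tensor. Its Ricci tensor $\varrho^l_k=K^{li}_{ki}$ satisfies $\rho=\varrho-2S$.

As $N=0$, the Ricci identity for $A$ is
\begin{equation}\label{eq:ricci}
\epsilon^{lip}\nabla_kS^j_p+\epsilon^{ljp}\nabla_kS^i_p=R^{li}_{kp}A^{pj}+R^{lj}_{kp}A^{ip}-\rho^l_kA^{ij}.
\end{equation}
Multiply it by $\xi_l\xi_i\xi_j$, where $\xi\in\C^3$. The left side vanishes, and on the right side the terms containing $S$ cancel. What remains is
\begin{equation}\label{eq:E}
2K^{li}_{kp}A^{pj}\xi_l\xi_i\xi_j=(\varrho^l_k\xi_l)(A^{ij}\xi_i\xi_j),\qquad k=1,2,3.
\end{equation}
One solution of \eqref{eq:E} is $(K_0)^{lj}_{ki}=\delta^l_k\delta^j_i+\delta^l_i\delta^j_k$.

\begin{lemma}\label{lem:alg}
At a point where $B$ has rank $3$, or has rank $2$ and distinct non-zero eigenvalues, $K=uK_0$ for some $u\in\R$.

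At a point where $B$ has rank $2$ and equal non-zero eigenvalues, choose a frame in which the only non-zero entries of $A$ are $A^{12}=A^{21}>0$. Then $K=uK_0+\kappa_1K_1+\kappa_2K_2$ with $u,\kappa_1,\kappa_2\in\R$, where $K_i$ has the single non-zero component $(K_i)^{ii}_{ii}=1$.
\end{lemma}

\begin{proof}
There is no summation in this proof, and $\{i,j,m\}=\{1,2,3\}$. Take $A=\diag(a_1,a_2,a_3)$ with $a_1\ge a_2\ge a_3\ge0$ and $a_2>0$. Denote the $k$-th equation in \eqref{eq:E} by $(E_k)$.

First consider the components $k_i=K^{ii}_{ii}$, $u_m=K^{ij}_{ij}$ and $z_{ij}=K^{jj}_{ii}=\ov{z_{ji}}$. We have $\varrho^i_i=k_i+u_j+u_m$. The coefficients of $\xi_i^3$ and $\xi_i\xi_j^2$ in $(E_i)$ give
\[
a_i(k_i-u_j-u_m)=0,\qquad 2a_iz_{ij}=a_j(\varrho^i_i-4u_m).
\]
When $a_ia_j\neq0$, it follows that $a_iz_{ij}=a_j(u_j-u_m)$. So $z_{ij}=z_{ji}$ is real, and
$a_j^2(u_j-u_m)=a_i^2(u_i-u_m)$.
If $a_3>0$, the three numbers $(u_2-u_3)/a_1^2$, $(u_3-u_1)/a_2^2$, $(u_1-u_2)/a_3^2$ are therefore pairwise opposite, hence zero. If $a_3=0$, we get $\varrho^3_3=4u_1=4u_2$, $z_{13}=z_{23}=0$ and $(a_1^2-a_2^2)(u_1-u_3)=0$. So these components are determined by $u_1$, except when $a_1=a_2>a_3=0$, in which case they are determined by $u_1$ and $u_3$.

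Up to conjugation, the other components form three groups, one for each pair $i<j$:
\[
\alpha=K^{ij}_{ii},\quad \beta=K^{jj}_{ij},\quad \gamma=K^{jm}_{im},\quad \zeta=K^{ij}_{mm},\qquad\text{with}\quad \varrho^j_i=\alpha+\beta+\gamma .
\]
Since $a_i>0$, the coefficient of $\xi_i^3$ in $(E_j)$ gives $\varrho^j_i=2\alpha$, so $\alpha=\beta+\gamma$. The coefficients of $\xi_i^2\xi_j$, $\xi_j^3$, $\xi_j\xi_m^2$ in $(E_i)$ and of $\xi_1\xi_2\xi_3$ in $(E_m)$ then give
\[
a_i\alpha+a_j\bar\alpha=0,\quad a_j\gamma=0,\quad a_j\bar\zeta+2a_m\gamma=a_m\alpha,\quad a_i\gamma+a_j\bar\gamma+a_m\zeta=0 .
\]
If $a_j=0$, then $a_m>0$, and $\alpha,\gamma,\zeta,\beta$ vanish in turn. If $a_j>0$, then $\gamma=0$, $a_m\zeta=0$ and $a_j\bar\zeta=a_m\alpha$. Hence $\zeta=0$, $\beta=\alpha$ and $a_m\alpha=0$. So the group vanishes unless $a_m=0$ and $a_i=a_j$, and then $\alpha$ is imaginary.

Thus the space of solutions has real dimension at most $3$ when $a_1=a_2>a_3=0$, and at most $1$ otherwise. In the frame of the second assertion, $K_1$ and $K_2$ satisfy \eqref{eq:E}. The lemma follows.
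\end{proof}

\begin{definition}
A weakly BTP metric is {\bf of projective type} at a point if $K=uK_0$ there. We then put $P=S+uI$.
\end{definition}

By \eqref{eq:K}, this holds if and only if $R(X,\ov Y)X\in\C X$ for all $(1,0)$-vectors $X,Y$. Indeed, the latter condition and the symmetry of $K$ give $K^{lj}_{ki}X^kX^i=2u(X)X^lX^j$, where $u$ is holomorphic on $\PP^2$ and hence constant. For a metric of projective type, the Hermitian endomorphism $P$ determines the curvature, and
\begin{equation}\label{eq:rhoP}
\rho=4uI-2S=2\big((\tr P)I-P\big).
\end{equation}

\begin{proposition}\label{prop:finite}
On an open set where $g$ is of projective type, $\nabla A$ and $\nabla P$ are universal polynomials in $A,\ov A,P$. Two metrics of projective type which have the same $(A,P)$ at given unitary frames are holomorphically isometric near the base points.
\end{proposition}

\begin{proof}
For $\nabla A$ this is \eqref{eq:dec}. Equation \eqref{eq:ricci} determines $\nabla_kS$, and $\nabla^kS$ is its adjoint. Let $\omega$ be the K\"ahler form. The first Ricci form is closed, so \eqref{eq:rhoP} expresses $du\wedge\omega$ through $\nabla S$, $S$, $u$ and the torsion. This determines $du$, because $\wedge\,\omega$ is injective on $1$-forms.

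The second assertion is now Cartan's uniqueness argument. On the unitary frame bundle, $(\vp,\theta)$ is a coframe, and the coefficients of $d\vp$, $d\theta$, $dA$, $dP$ are universal polynomials in $A,\ov A,P$. In exponential coordinates for this coframe, $A$, $P$ and the coframe itself solve a universal system of ordinary differential equations along each ray. Equal initial values give a local diffeomorphism matching the coframes, and it descends to a holomorphic isometry.
\end{proof}

\section{The rank one case}\label{sec:one}

\begin{proposition}\label{prop:one}
A compact weakly BTP threefold with $r=1$ belongs to family {\rm (3)} or {\rm (4)} of Theorem \ref{thm:main}. All members of these families are weakly BTP. Those in {\rm (4)} are not BTP. A non-K\"ahler member of {\rm (3)} is BTP if and only if the scalar curvature of the base is six times the Gauss curvature of the fibers.
\end{proposition}

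\begin{proof}
On $M'$ choose local frames in which $A^{11}=a>0$ is the only non-zero entry of $A$. By \eqref{eq:DA}, $\nabla A^{22}=\nabla A^{33}=\nabla A^{23}=0$. By \eqref{eq:dec}, the first two equalities give $S^2_1=S^2_3=S^3_1=S^3_2=0$. As $S$ is Hermitian, $S=\diag(s_1,s_2,s_3)$, and the third equality gives $s_2=s_3$. With the real function $y=(s_2-s_1)/a$, the remaining entries of $\nabla A$ yield
\begin{equation}\label{eq:conn1}
da=0,\qquad\theta_{11}=\theta_{22}+\theta_{33},\qquad\theta_{12}=y\ov\vp_3,\qquad\theta_{13}=-y\ov\vp_2 .
\end{equation}
So $a$ is constant and $M'=M$. Put $\Omega=\vp_2\wedge\vp_3$ and $\varpi=\vp_{2\bar2}+\vp_{3\bar3}$. The structure equations are
\begin{equation}\label{eq:str1}
\left\{\begin{aligned}
d\vp_1&=-\theta_{11}\wedge\vp_1+(a-2y)\Omega,\\
d\vp_2&=-\theta_{22}\wedge\vp_2-\theta_{32}\wedge\vp_3+y\,\vp_1\wedge\ov\vp_3,\\
d\vp_3&=-\theta_{23}\wedge\vp_2-\theta_{33}\wedge\vp_3-y\,\vp_1\wedge\ov\vp_2 .
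\end{aligned}\right.
\end{equation}
They imply
\begin{equation}\label{eq:sd}
d\Omega=-\theta_{11}\wedge\Omega-y\,\vp_1\wedge\varpi,\qquad d\varpi=2y(\ov\vp_1\wedge\Omega-\vp_1\wedge\ov\Omega).
\end{equation}
The identity $d^2\vp_1=0$ becomes $(d\theta_{11}-\kappa\varpi)\wedge\vp_1+2\,dy\wedge\Omega=0$, where $\kappa=y(2y-a)$. Reducing modulo $\vp_1$ gives $\ov\partial y=0$, so $y$ is constant. The imaginary form $d\theta_{11}-\kappa\varpi$ is then a multiple of $\vp_{1\bar1}$, and $d^2\Omega=0$ fixes the multiple:
\begin{equation}\label{eq:curv1}
d\theta_{11}-2y^2\vp_{1\bar1}=\kappa\varpi,\qquad d(y\vp_1)+\theta_{11}\wedge y\vp_1=-\kappa\Omega .
\end{equation}
The equations $\vp_2=\vp_3=0$ define a foliation.

\smallskip
\noindent{\bf Case 1:} $y=0$. Then $d\theta_{11}=0$. After multiplying $e_1$ and $e_2$ by the same function of modulus one, we have $\theta_{11}=0$. The forms $\Omega$ and $\varpi$ are closed, so they define a hyperk\"ahler structure on the local leaf space $X$. Choose a holomorphic $1$-form $\beta$ on $X$ with $d\beta=a\Omega$. Then $\vp_1-\beta$ is a closed $(1,0)$-form, so it equals $dz$. This is family (4).

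\smallskip
\noindent{\bf Case 2:} $y\ne0$. By \eqref{eq:curv1}, the leaves have constant Gauss curvature $2y^2$. They are complete and oriented, so they are spheres. By Reeb stability they are the fibers of a bundle $M\to X$ over a compact four-manifold.

The last two lines of \eqref{eq:str1} form a torsion-free structure equation for $(\vp_2,\vp_3)$, with a connection form in $\mathfrak{so}(4)$. Hence $|\vp_2|^2+|\vp_3|^2$ descends to a metric on the oriented manifold $X$, and this connection is the pull-back of its Levi-Civita connection. The forms $\varpi,\Omega,\ov\Omega$ span the pull-back of $\Lambda^+X\otimes\C$. The induced connection on it has the coefficients shown in \eqref{eq:sd}, and its curvature is given by the left sides of \eqref{eq:curv1}. So the curvature operator of $X$ equals $\kappa$ times the identity on $\Lambda^+X$. That is, $X$ is anti-self-dual and Einstein, with scalar curvature $12\kappa$.

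The form $\sqrt{-1}\,\varpi$ maps $M$ to the sphere bundle of $\Lambda^+X$. By \eqref{eq:sd}, this map is a homothety on each fiber and sends $\ker\vp_1$ to the horizontal distribution. It therefore identifies $M$ with the twistor space of $X$ \cite{AHS}. This is family (3).

\smallskip
Conversely, the metrics in (4) satisfy \eqref{eq:str1} with $y=0$. On a twistor space as in (3), let $12\kappa$ be the scalar curvature of the base and $2y^2$ the curvature of the fibers. The Riemannian structure equations of the base give \eqref{eq:str1} with $\theta_{11}=\theta_{22}+\theta_{33}$ and $a=(2y^2-\kappa)/y$, and we choose the sign of $y$ so that $a\ge0$. In both families the Chern connection then satisfies \eqref{eq:conn1}, so $N=\Sigma=0$. For $a>0$, we have $S^b=0$ exactly when $s_1+a^2=s_2$. This means $y=a$, that is, $\kappa=y^2>0$.
\end{proof}

\section{The rank two case}\label{sec:two}

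\begin{proposition}\label{prop:two}
A compact weakly BTP threefold with $r=2$ is either of projective type everywhere, or BTP of middle type.
\end{proposition}

The function $\chi=2\tr B^2-(\tr B)^2$ is the squared difference of the two largest eigenvalues of $B$. The metric is only assumed smooth, so we first need a continuation argument.

\begin{claim}
If $\chi\not\equiv0$, then $g$ is of projective type everywhere.
\end{claim}

\begin{proof}
Let $O$ be the interior of $\{\chi=0\}$. The points of rank $2$ with $\chi\ne0$ are dense in $M\setminus O$. By Lemma \ref{lem:alg}, $g$ is of projective type on $M\setminus O$.

Suppose $O\ne\emptyset$. Near a point of $\partial O$ we find a point $x$ with $\chi(x)\ne0$, joined to it by a geodesic of $\nabla$. Follow this geodesic from $x$ to its first point $x_1$ in $\ov O$. In a parallel frame, $(A,P)$ is continuous up to $x_1$ and solves a polynomial system of ordinary differential equations, by Proposition \ref{prop:finite}. So $\chi$ is real analytic on the closed segment. It vanishes to infinite order at $x_1\in\ov O$. Hence $\chi(x)=0$, a contradiction.
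\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We may assume $\chi\equiv0$. On $M'$ choose local frames in which the only non-zero entries of $A$ are $A^{12}=A^{21}=a>0$. They are unique up to rotations of $e_1$ and $e_2$ and the swap $(e_1,e_2,e_3)\mapsto(e_2,e_1,-e_3)$.

By \eqref{eq:DA}, $\nabla A^{33}=0$, $\nabla A^{11}=2a\theta_{21}$ and $\nabla A^{22}=2a\theta_{12}$. Since $N=0$, both $\theta_{12}$ and $\theta_{21}=-\ov\theta_{12}$ are $(0,1)$-forms, so they vanish. Then \eqref{eq:dec} shows that $S=\diag(s_1,s_2,s_3)$. Define real functions by $a^2z_1=s_2-s_3$ and $a^2z_2=s_3-s_1$. The off-diagonal entries of $\nabla A$ give
\[
\theta_{31}=az_1\vp_1,\qquad\theta_{32}=az_2\vp_2,\qquad da-a\theta_{33}=a^2(z_1+z_2)\ov\vp_3 .
\]
Taking real and imaginary parts in the last equation, we find
\[
da=\tfrac12a^2(z_1+z_2)(\vp_3+\ov\vp_3),\qquad
d\vp_3=-az_1\vp_{1\bar1}-az_2\vp_{2\bar2}-\tfrac12a(z_1+z_2)\vp_{3\bar3}.
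\]
So $\vp_3+\ov\vp_3$ is closed, and locally $a(\vp_3+\ov\vp_3)=dt$ with $a$ a function of $t$. A dot will denote the derivative along $V=(e_3+\bar e_3)/2a$, which satisfies $dt(V)=1$. Introduce the imaginary $1$-forms
\[
\vartheta=\frac{\vp_3-\ov\vp_3}{2a},\qquad\alpha_1=\theta_{11}-a^2(z_1+1)\vartheta,\qquad\alpha_2=\theta_{22}-a^2(z_2-1)\vartheta .
\]
The structure equations become
\begin{equation}\label{eq:str2}
\begin{gathered}
d\vp_1=\big(\tfrac12(z_1+1)dt-\alpha_1\big)\wedge\vp_1,\qquad
d\vp_2=\big(\tfrac12(z_2-1)dt-\alpha_2\big)\wedge\vp_2,\\
d\vartheta=-z_1\vp_{1\bar1}-z_2\vp_{2\bar2}.
\end{gathered}
\end{equation}
By $d^2\vartheta=0$, the form $dz_1+z_1(z_1+1)dt$ lies in the span of $\vp_1,\ov\vp_1$, and $dz_2+z_2(z_2-1)dt$ lies in the span of $\vp_2,\ov\vp_2$. Their sum is a multiple of $dt$, because $z_1+z_2=2\dot a/a$. So both vanish. Thus $z_1,z_2$ are functions of $t$, and
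\begin{equation}\label{eq:ode}
\dot z_1=-z_1(z_1+1),\qquad\dot z_2=-z_2(z_2-1),\qquad 2\dot a=a(z_1+z_2).
\end{equation}
In particular $a^2(1+z_1-z_2)$ is constant.

Next we compute the functions $\kappa_i$ of Lemma \ref{lem:alg}. From $d^2\vp_1=0$ we get $d\alpha_1=c_1\vp_{1\bar1}$ for a real function $c_1$, and $d^2\alpha_1=0$ gives $\dot c_1=-(z_1+1)c_1$. Modulo $\vp_{3\bar3}$, the curvature form $d\theta_{11}-\theta_{13}\wedge\theta_{31}$ equals
\[
\big(c_1-a^2z_1(2z_1+1)\big)\vp_{1\bar1}-a^2z_2(z_1+1)\vp_{2\bar2}.
\]
By \eqref{eq:K}, the two coefficients are $2u-s_1+\kappa_1$ and $u+s_1$. Since $-3s_1=a^2(z_1+2z_2)$, we obtain $\kappa_1=c_1-2z_1a^2(1+z_1-z_2)$. This proves the first of the equations
\begin{equation}\label{eq:kappa}
\dot\kappa_1=-(z_1+1)\kappa_1,\qquad\dot\kappa_2=-(z_2-1)\kappa_2 .
\end{equation}
The second follows by the swap, which replaces $(t,z_1,z_2)$ by $(-t,-z_2,-z_1)$. Note that $a,\kappa_1,\kappa_2$ are bounded, because $M$ is compact.

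The subsets of $M'$ on which $(z_1,z_2)=(-1,1)$ and $(z_1,z_2)=(0,0)$ are well defined and closed. They are open by \eqref{eq:ode}. As $M'$ is connected, there are three cases.

\smallskip
\noindent{\bf Case 1:} $(z_1,z_2)\equiv(-1,1)$. Then $a$ is constant and $s_1+a^2=s_2+a^2=s_3$. So $S^b=0$, and $g$ is BTP of middle type.

\smallskip
\noindent{\bf Case 2:} $(z_1,z_2)\equiv(0,0)$. Again $a$ is constant, so the integral curves of $\pm V$ are defined for all $t$. Bounded solutions of \eqref{eq:kappa} vanish, so $g$ is of projective type.

\smallskip
\noindent{\bf Case 3:} neither value is attained. Consider a maximal integral curve of $\pm V$ in $M'$. Along it, the solution of \eqref{eq:ode} is
\[
z_i=\dot f_i/f_i,\qquad a^2=f_1f_2,\qquad f_1=m_1+n_1e^{-t}>0,\qquad f_2=m_2+n_2e^{t}>0,
\]
with constants $m_i,n_i$. The curve continues as long as $a$ stays away from $0$. So its domain is the whole interval $J$ on which $f_1,f_2>0$.

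We claim that $J$ is bounded. If not, by the swap we may assume it is unbounded above. Since $a$ is bounded, $m_1n_2=0$. If $m_1=n_2=0$, then $J=\R$ and $a$ is unbounded as $t\to-\infty$. If exactly one of $m_1,n_2$ vanishes, then as $t\to+\infty$ the function $a$ has a positive limit and $(z_1,z_2)$ tends to $(0,0)$ or $(-1,1)$. An accumulation point of the curve then contradicts the assumption of Case 3.

So $J$ is bounded and $f_1f_2$ vanishes at both ends. Each $f_i$ is monotone, so $f_1$ vanishes at one end and $f_2$ at the other. By \eqref{eq:kappa}, $e^tf_1\kappa_1$ and $e^{-t}f_2\kappa_2$ are constant. As the $\kappa_i$ are bounded, both constants are zero. Thus $g$ is of projective type on $M'$, and by continuity on $M$.
\end{proof}

\section{The Klein threefolds}\label{sec:klein}

A vector $x\in\E$ is called {\em null} if $q(x,x)=0$. A non-zero null vector represents a line $\ell_x\subset\PP^3$, and $p\in\ell_x$ if and only if $x\in W_p$. Each $W_p$ is a maximal isotropic subspace. The group $SO(q)/\{\pm1\}=PGL(4,\C)$ acts on $\PP^3$, and the construction \eqref{eq:gH} is equivariant under $SO(q)$.

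Given a Hermitian form $H$, define an antilinear map $\sigma$, a linear map $L$ and a symmetric bilinear form $b$ by
\[
H(x,y)=q(x,\sigma y),\qquad L=\sigma^2,\qquad b(x,y)=q(x,Ly)=H(x,\sigma y)=\ov{q(\sigma x,\sigma y)} .
\]
For $H=\sum h_i|x_i|^2$ we have $b=\sum h_i^2x_i^2$. Let $G\subset SO(q)$ be the stabilizer of $H$. It is a real algebraic group which commutes with $\sigma$.

\subsection{The local structure}

\begin{proposition}\label{prop:klein}
Let $H$ be a Hermitian form with $D_H\ne\emptyset$.
\begin{itemize}
\item[(i)] The metric $g_H$ is balanced, weakly BTP and of projective type. The rank and norm of $A$ at $p$ are those of $b|_{W_p}$, measured with $H|_{W_p}$.
\item[(ii)] Every metric of projective type is locally a Klein metric. The metric $g_H$ is Chern flat if and only if $\dim\ker H=3$.
\item[(iii)] The metric $g_H$ is BTP if and only if $H(L\,\cdot,\cdot)$ is a constant multiple of $H$.
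\item[(iv)] A holomorphic isometry between connected open subsets of $(D_H,g_H)$ and $(D_{H'},g_{H'})$ is induced by an element of $SO(q)$ which carries $H$ to $H'$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take a unimodular basis $v_0,\dots,v_3$ of $\C^4$ and the affine chart $Z=v_0+z^iv_i$. Put $w_i=Z\wedge v_i$, and define $f^m$ by $\partial_kw_i=v_k\wedge v_i=\epsilon_{kim}f^m$. Then $q(w_i,f^m)=\delta^m_i$ and $q(f^m,f^j)=0$. With $\tilde g_{i\bar j}=H(w_i,w_j)$, we have $g_{i\bar j}=\tilde g_{i\bar j}/\det\tilde g$ and $\det g=(\det\tilde g)^{-2}$.

Write $f^m=F^{mj}w_j+n^m$, where $n^m$ is $H$-orthogonal to $W_p$. The Chern connection has the coefficients
\begin{equation}\label{eq:Gamma}
\Gamma^j_{ki}=\epsilon_{kim}F^{mj}-\phi_k\delta^j_i,\qquad\phi_k=\partial_k\log\det\tilde g=\epsilon_{kim}F^{mi}.
\end{equation}
Since $\phi_k\delta^j_i-\phi_i\delta^j_k=\epsilon_{kim}(F^{mj}-F^{jm})$, the torsion is $T^j_{ki}=\epsilon_{kim}(F^{mj}+F^{jm})$. So $g_H$ is balanced, and in the coordinate frame
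\[
A^{mj}=F^{mj}+F^{jm}=-q(n^m,n^j).
\]
Pairing with the basis $w_i,n^m$ by means of $q$, one checks that
\begin{equation}\label{eq:sigma}
\sigma w_j=\tilde g_{i\bar j}(n^i+A^{im}w_m),\qquad\sigma n^j=H(n^m,n^j)w_m .
\end{equation}
Hence the metric dual of $A$ has the coordinate components
\[
Q_{jl}=\ov{g_{i\bar j}g_{k\bar l}A^{ik}}\,/\det g=\ov{\tilde g_{i\bar j}\tilde g_{k\bar l}A^{ik}}=\ov{q(\sigma w_j,\sigma w_l)}=b(w_j,w_l).
\]
This gives the statement on rank and norm. It also shows that $Q$ is holomorphic, so $N=0$.

For a constant vector $X$ we have $\partial_X(X^iw_i)=0$, so $\partial_X\big(Q(X,X)\big)=0$. By \eqref{eq:Gamma}, $\Gamma^j_{ki}X^kX^i=-\phi(X)X^j$ and $\Gamma^i_{ki}=-2\phi_k$. As $Q$ takes values in $K_M^{-1}$, we get
\[
(\nabla_XQ)(X,X)=2\phi(X)Q(X,X)-2\phi(X)Q(X,X)=0,
\]
that is, $\Sigma=0$. Finally, $R(X,\ov Y)X=\big(\partial_{\ov Y}\phi(X)\big)X$, so $g_H$ is of projective type.

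(ii) Given $p\in D_H$, we can choose the unimodular basis so that $p$ is the origin and $\tilde g_{i\bar j}(p)=\delta_{ij}$. At $p$,
\[
\rho^l_k=2\partial_k\partial_{\bar l}\log\det\tilde g=2\epsilon_{kim}\epsilon_{lij}H(n^m,n^j)=2\big(\delta^l_kH(n^m,n^m)-H(n^l,n^k)\big).
\]
Comparison with \eqref{eq:rhoP} gives $P^l_k=H(n^l,n^k)$. So the curvature vanishes exactly when $H$ has rank $3$.

Now let a symmetric matrix $A$ and a Hermitian matrix $P$ be given. At the origin put $n^m=f^m-\frac12A^{mj}w_j$. Define $H$ by $H(w_i,w_j)=\delta_{ij}$, $H(w_i,n^m)=0$ and $H(n^l,n^k)=P^l_k$. Then $g_H$ has the data $(A,P)$ at the origin, and Proposition \ref{prop:finite} applies.

(iii) We use the following fact. A sesquilinear form $\Phi$ on $\E$ is zero if $\Phi(x,x)=0$ on an open piece of the null cone. Indeed, $\Phi(x,y)$ is holomorphic in $x$ and antiholomorphic in $y$, so it vanishes for all $x,y$ in a connected piece, and such a piece spans $\E$.

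With the normalization in (ii), \eqref{eq:sigma} gives $H(Lw_j,w_k)=(P+\frac12B)^k_j$. So $S^b$ vanishes at $p$ if and only if $H(L\,\cdot,\cdot)=c(p)H$ on $W_p$. If this holds at all points of $D_H$, then $c$ is constant, because any two points lie on a line. The fact above now gives (iii).

(iv) The symmetric part of \eqref{eq:Gamma} is $-\frac12(\phi_k\delta^j_i+\phi_i\delta^j_k)$. So in affine charts a holomorphic isometry $\Psi$ satisfies $\partial_X\partial_X\Psi\in\C\,\partial_X\Psi$. It therefore maps lines into lines, and is projective. We may thus assume that it is the identity. Since $\tilde g=g/\sqrt{\det g}$, the forms $H$ and $H'$ agree on an open piece of the null cone. Hence $H=H'$.
\end{proof}

\subsection{The compact quotients}

\begin{proposition}\label{prop:ex}
Let $h$ be admissible. In case {\rm (a)}, $D_h=\PP^3$. In case {\rm (b)}, $D_h$ is the twistor space of $S^4\setminus S^{k-1}$, and $(D_h,g_h)$ has smooth compact quotients. The Hermitian manifold $(D_h,g_h)$ determines $h$, and it is K\"ahler only when all $h_i$ are equal.

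In case {\rm (a)} with $h_1^2,\dots,h_6^2$ distinct, the group of holomorphic isometries has order $16$, the set $\{\det B=0\}$ is a Kummer quartic, and $B$ has rank $1$ exactly at its sixteen nodes.
\end{proposition}

\begin{proof}
A null vector satisfies $|x_1|^2=|\sum_{j\ge2}x_j^2|\le\sum_{j\ge2}|x_j|^2$. So in case (a), $H$ is positive on all non-zero null vectors. In case (b) it is non-negative on them, and vanishes exactly on the multiples of $(\sqrt{-1},s,0)$ with $s\in S^{k-1}\subset\R^k$. The lines represented by $(\sqrt{-1},s)$ with $s\in S^4$ are the fibers of the twistor map $\PP^3\to S^4$. This identifies $D_h$.

In case (b), $G$ contains $SO_0(k,1)$. The domain $S^4\setminus S^{k-1}$ is conformal to the product of hyperbolic $k$-space and $S^{4-k}$, and $SO_0(k,1)$ acts in the standard way on the first factor. Any torsion-free cocompact lattice in it gives a smooth compact quotient of $D_h$.

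By Proposition \ref{prop:klein}(iv), the metric determines the eigenvalues of $L$ and the signature of $H$ on each eigenspace, hence it determines $h$. It is K\"ahler exactly when $b$ is a multiple of $q$. For admissible $h$ this means that all $h_i$ are equal.

If the $h_i^2$ are distinct, then $G$ commutes with $L$ and so consists of the diagonal sign matrices of determinant one. Thus $|G/\{\pm1\}|=16$. In this case $\{q=b=0\}$ is a smooth quadratic line complex. Classically, the points $p$ at which the conic $b|_{W_p}$ is singular form a Kummer quartic, and the conic is a double line exactly at the sixteen nodes \cite[Chapter 6]{GH}.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $(M^3,g)$ be compact and of projective type, with $r\ge2$. If $g$ is not Chern flat, then its universal cover is that of $(D_h,g_h)$ for an admissible $h$.
\end{proposition}

By parts (ii) and (iv) of Proposition \ref{prop:klein}, $M$ has an atlas with projective transition maps. Its developing map is a holomorphic local isometry $\widetilde M\to(D_H,g_H)$ for a single form $H$, with holonomy in $G/\{\pm1\}$. As $\widetilde M$ is complete, this map is a covering of a component $D$ of $D_H$. The holonomy group acts cocompactly on $D$, and $|A|$ is bounded on $D$. For each $\mu\in\C$ we have $b=b-\mu q$ on $W_p$, so $r\ge2$ implies that
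\begin{equation}\label{eq:eig}
\text{every eigenspace of $L$ has dimension at most $4$.}
\end{equation}

\begin{claim}\label{cl:dense}
The domain $D$ is dense in $\PP^3$. Consequently $D=D_H$, and $H\ge0$ on the null cone.
\end{claim}

\begin{proof}
There is a constant $C$ with $|b(y,x)|^2\le C\,H(y,y)H(x,x)$ for all $p\in D$ and $x,y\in W_p$. The inequality persists for $p\in\partial D$. At such a point $H|_{W_p}$ is semidefinite and has a non-zero kernel $W^0_p$.

Let $x\in W_p^0$. Then $q(W_p,\sigma x)=0$, so $\sigma x\in W_p$. Moreover $H(y,\sigma x)=b(y,x)=0$ for all $y\in W_p$. Hence $W^0_p$ is $\sigma$-invariant, and it contains an eigenvector $x$ of $L$. There are three possibilities.
\begin{itemize}
\item $\sigma x=0$. The lines $\ell_x$ with $x\in\ker\sigma$ fill a complex subvariety which misses $D$. It has real dimension at most $4$.
\item $\sigma x\in\C^*x$. After rescaling $x$, we have $\sigma x=\lambda x$ with $\lambda>0$. So $x$ lies in the real form $\{\sigma=\lambda\}$ of $\ker(L-\lambda^2)$. Isotropic subspaces have dimension at most $3$, so by \eqref{eq:eig} the null directions in this real form depend on at most two real parameters. The corresponding lines fill a set of real dimension at most $4$.
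\item $x$ and $\sigma x$ are independent. Then $p=\ell_x\cap\ell_{\sigma x}$ is determined by $[x]$. By \eqref{eq:eig}, the null eigendirections of $L$ form a variety of complex dimension at most $2$.
\end{itemize}
So $\partial D$ lies in a closed semialgebraic set of real codimension at least $2$. The complement of that set is connected and dense, and it meets $D$ but not $\partial D$. It is therefore contained in $D$.
\end{proof}

Let $\mathcal Z$ be the set of null directions $[x]$ with $H(x,x)=0$. Then $D$ is the complement of the lines $\ell_x$ with $[x]\in\mathcal Z$. At such an $x$, the restriction of $H$ to the null cone has a minimum. So $H(\cdot,x)$ vanishes on the tangent space $x^\perp=\{y:q(y,x)=0\}$, which means that
\begin{equation}\label{eq:crit}
\sigma x\in\C x\qquad\text{for all }[x]\in\mathcal Z .
\end{equation}

\begin{claim}\label{cl:top}
Suppose that $G$ has a closed cocompact subgroup $U\cong\R^m$, where $m\geq 0$. If $D$ is the complement of a line, then $m=4$. If $D$ is the complement of a plane, then $m=6$.
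\end{claim}

\begin{proof}
By Proposition \ref{prop:klein}(iv), $G/\{\pm1\}$ is the group of all holomorphic isometries of $D$, so $G$ acts properly. Hence $U$ acts properly, freely and cocompactly. The quotient is a closed manifold of dimension $6-m$, homotopy equivalent to $D$. In the two cases $D$ has the homotopy type of $S^2$ and of a point, respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
It suffices to show that $H$ is diagonal in a $q$-orthonormal basis, say $H=\sum h_i|x_i|^2$ with $h_1\le\dots\le h_6$. Indeed, Claim \ref{cl:dense} applied to $(\sqrt{-1},1,0,0,0,0)$ then gives $h_1+h_2\ge0$. Since $g$ is not Chern flat, $\dim\ker H\le2$, so $h_3>0$. If $h_1+h_2=0$, then $k\le3$ by \eqref{eq:eig}. So $h$ is admissible.

We use two standard facts. By Takagi's factorization, a positive definite Hermitian form is diagonal in some orthonormal basis of a given non-degenerate symmetric bilinear form. Also, an algebraic homomorphism of real algebraic groups has closed image, so its kernel is cocompact whenever the target is compact.

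\smallskip
\noindent{\bf Case 1:} $H\ge0$ on $\E$. Let $E_0=\ker H$. If $q|_{E_0}$ is non-degenerate, we apply Takagi's factorization to $E_0^\perp$ and are done.

Suppose that $q|_{E_0}$ is degenerate. Then $\mathcal Z$ is a point or a pencil, so $D$ is the complement of a line or of a plane. The group $G$ acts unitarily on $\E/E_0$. The kernel of this action is cocompact and has finitely many components. Its Lie algebra consists of the $q$-skew maps with image in $E_0$, so it is $\Lambda^2E_0$. This is either zero or the complex span of one nilpotent map. So $G$ has a closed cocompact subgroup $\R^m$ with $m=0$ or $2$, contradicting Claim \ref{cl:top}.

\smallskip
\noindent{\bf Case 2:} $H$ takes negative values. Suppose that $0\ne x\in\ker H$. The negative vectors form an open set, so one of them, say $y$, has $q(x,y)\ne0$. Then some $y+tx$ is both null and negative, contradicting Claim \ref{cl:dense}. So $H$ is non-degenerate. Every $2$-plane contains a null vector, so $H$ has signature $(5,1)$. By \eqref{eq:crit}, each point of $\mathcal Z$ has a representative with $\sigma x=\lambda x$ and $\lambda>0$.

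{\em Suppose that $\mathcal Z$ is empty.} Then $q(y,y)\neq0$ on the compact set $\{[y]:H(y,y)\le0\}$. Let $c>0$ be the maximum of $-H(y,y)/|q(y,y)|$ on this set, attained at $y$ with $q(y,y)=1$. The first variation gives $H(\cdot,y)=-c\,q(\cdot,y)$. So $y$ has the same orthogonal complement for $H$ and for $q$, and $H$ is positive definite there. Takagi's factorization applies.

{\em Suppose that $\mathcal Z$ contains two points,} with $\sigma x=\lambda x$ and $\sigma x'=\lambda'x'$. By the signature, $H(x,x')\ne0$. Since $H(x,x')=\lambda'q(x,x')=\lambda\,\ov{q(x,x')}$, we get that $\lambda=\lambda'$ and that $q(x,x')$ is real. A real rescaling makes $q(x,x')=\frac12$. The vectors $x+x'$ and $\sqrt{-1}(x-x')$ are then $q$-orthonormal, and $\sigma$ multiplies them by $\lambda$ and $-\lambda$. On their orthogonal complement $H$ is positive definite, and Takagi's factorization applies again.

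{\em Suppose finally that $\mathcal Z=\{[x]\}$.} We shall reach a contradiction. Each $\gamma\in G$ satisfies $\gamma x=cx$ for some $c$. If $|c|\ne1$, an eigenvector of the orthogonal map $\gamma$ for the eigenvalue $c^{-1}$ gives a second point of $\mathcal Z$. So $|c|=1$.

The form $H$ is positive definite on $x^\perp/\C x$. Hence the subgroup $U$ of $G$ which fixes $x$ and acts trivially on $x^\perp/\C x$ is cocompact. The elements of $SO(q)$ with these two properties form the vector group of the maps $\exp(n_v)$, where
\[
n_v(y)=q(v,y)x-q(x,y)v,\qquad v\in x^\perp/\C x .
\]
As $U$ is algebraic, it corresponds to a real subspace $\mathfrak u\subset x^\perp/\C x$. By Claim \ref{cl:top}, $\dim\mathfrak u=4$.

For $v\in\mathfrak u$, the map $n_v$ commutes with $\sigma$. Since $q(x,\sigma y)=\lambda\,\ov{q(x,y)}$, this gives $\sigma v\equiv\lambda v$ modulo $x$. So $\mathfrak u$ is totally real, and it spans $x^\perp/\C x$ over $\C$. Hence $L'=L-\lambda^2$ commutes with $n_v$ for every $v\in x^\perp$. The map $L'$ is $q$-symmetric and kills $x$, so the commutation relation reads
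\[
-q(x,y)L'v=q(L'v,y)x\qquad\text{for all }y\in\E .
\]
Therefore $L'v=c'x$ with $2c'q(x,y)=0$ for all $y$, that is, $L'v=0$. So $L$ has an eigenspace containing the five-dimensional space $x^\perp$. This contradicts \eqref{eq:eig}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r=1$, apply Proposition \ref{prop:one}. If $r=3$, Lemma \ref{lem:alg} shows that $g$ is of projective type on a dense set, hence everywhere. If $r=2$, then by Proposition \ref{prop:two} it is of projective type or of middle type. Propositions \ref{prop:compact} and \ref{prop:ex} deal with projective type. In case (a) we have $M=\PP^3$, since every automorphism of $\PP^3$ has a fixed point.

Conversely, compact Chern flat manifolds have $\nabla T=0$ by \cite{Bo}. Family (2) is weakly BTP by Proposition \ref{prop:klein}, families (3) and (4) by Proposition \ref{prop:one}, and family (5) by definition.
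\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:btp}]
For a BTP metric the rank $r$ is constant, and $r=2$ is the middle type.

If $r=1$, Proposition \ref{prop:one} shows that $M$ is the twistor space of a compact anti-self-dual Einstein manifold of positive scalar curvature, with a prescribed fiber radius. By \cite{Hi,FK}, such a manifold is the round $S^4$ or the Fubini--Study plane with reversed orientation. Their twistor spaces are $\PP^3$ and the flag threefold.

Let $r=3$. By Proposition \ref{prop:klein}(iii), $g_h$ is BTP exactly when $h_i^3=ch_i$ for all $i$. An admissible solution is a multiple of $(1,1,1,1,1,1)$, $(0,1,1,1,1,1)$ or $(0,0,1,1,1,1)$, and then $r\le2$. So $g$ is Chern flat. Thus $S=0$, and $S^b=0$ makes $B$ a multiple of the identity. In a suitable parallel unitary frame $A=aI$, so $[e_i,e_j]=-ae_m$ for cyclic $(i,j,m)$. This is $SL(2,\C)$ with a multiple of its standard metric.
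\end{proof}

\begin{remark}\label{rem:P3}
In \cite[\S3]{ZZ2}, $\PP^3$ is excluded by the claim that a nowhere vanishing section of $\Omega^1(2)$ cannot have constant Fubini--Study norm. However, $Z_0dZ_1-Z_1dZ_0+Z_2dZ_3-Z_3dZ_2$ is invariant under $Sp(2)$, which acts transitively, so its norm is constant. In the computation given there, $\sum\ell_k\bar z_k$ should read $\sum\ell_kz_k$. The BTP metric of $\PP^3$ is the Klein metric with $h=(0,1,1,1,1,1)$.
\end{remark}

\section{Other weakenings of the BTP condition}\label{sec:other}

The first half of Theorem \ref{thm:two} is an immediate consequence of an integral formula.

\begin{proposition}\label{prop:int}
On any compact balanced threefold,
\[
\int_M\big(|N|^2-|\Sigma|^2\big)=3\int_M\tr\big((\rho+2S)S^b\big).
\]
\end{proposition}

\begin{proof}
Since $g$ is balanced, Chern divergences integrate to zero. Put $\mu=B-\frac12(\tr B)I$, so that $\langle E\cdot A,A\rangle=\tr(E\mu)$ for every endomorphism $E$. By \eqref{eq:dec}, $\sum|\nabla^lA^{ij}|^2=|\Sigma|^2+6|S|^2$. Integrating by parts and using $\rho'=\rho+3S$, we get
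\[
\int_M\big(|N|^2-|\Sigma|^2-6|S|^2\big)=\int_M\big\langle[\nabla_k,\nabla^k]A,A\big\rangle=\int_M\big(\tr(\rho\mu)+3\tr(SB)\big).
\]
Note that $6|S|^2+3\tr(SB)=6\tr(SS^b)$.

The Ricci form is closed, so $\nabla_i\rho^j_k-\nabla_k\rho^j_i+T^m_{ik}\rho^j_m=0$. Multiply this by $\epsilon^{ikp}Q_{pj}$ and integrate by parts. By \eqref{eq:dec}, $\epsilon^{ikp}\nabla_iQ_{pj}=-3S^k_j$, so we obtain $\int_M\tr\big(\rho(3S+\frac12B)\big)=0$. Since $3S+\frac12B=3S^b-\mu$, this says that $\int_M\tr(\rho\mu)=3\int_M\tr(\rho S^b)$. The formula follows.
\end{proof}

The second half is proved by three examples. In each of them we show that one component vanishes and that a second does not. Proposition \ref{prop:int} then shows that the third does not vanish either.

\begin{example}[only $N$ vanishes]
Let $(C_i,\omega_i)$, $i=1,2$, be compact Riemann surfaces with any metrics. Let $f$ be a non-constant height function on the round sphere $(\PP^1,\omega_3)$. On $C_1\times C_2\times\PP^1$ take $\omega=e^f\omega_1+e^{-f}\omega_2+\omega_3$. The Chern connection is diagonal, and the only non-zero entries of $A$ are $A^{12}=A^{21}=e_3(f)$. So $g$ is balanced and $\nabla A$ is given by the Hessian of $f$. This Hessian has no $(2,0)$-part, so $N=0$. On the other hand, $\Sigma^{123}=\frac13f_{3\bar3}\not\equiv0$.
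\end{example}

\begin{example}[only $\Sigma$ vanishes]
The Iwasawa manifold fibers over a complex $2$-torus $X$, and it has a holomorphic $1$-form $\psi$ with $d\psi=dz_1\wedge dz_2$. Take $\omega=\omega_X+\sqrt{-1}\,\psi\wedge\ov\psi$, where $\omega_X$ is a K\"ahler metric on $X$ which is not Ricci flat. The torsion is $d\psi$ tensored with the vertical vector field dual to $\psi$. It is trace-free and holomorphic, so $g$ is balanced and $\Sigma=S=0$. Its norm is not constant, so $N\not\equiv0$.
\end{example}

\begin{example}[only $S^b$ vanishes]
Let $X$ be a Ricci flat K3 surface with a non-zero primitive integral $(1,1)$-class, and let $\nu$ be its harmonic representative. It is not parallel, since the holonomy is $SU(2)$. Let $M$ be the product of a circle, with coordinate $x$, and the circle bundle over $X$ with a connection form $\eta$ satisfying $d\eta=\nu$. Complete a unitary coframe $\vp_1,\vp_2$ of $X$ by $\vp_3=dx+\sqrt{-1}\,\eta$.

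Then $d\vp_3=\sum_{i,j\le2}c_{ij}\vp_{i\bar j}$, where $(c_{ij})$ is Hermitian with eigenvalues $\pm a$. The Chern connection consists of the connection of $X$ together with $\theta_{3j}=-\sum_ic_{ij}\vp_i$ and $\theta_{33}=0$. The metric is balanced, with $B=2a^2\diag(1,1,0)$ and $\rho=0$. As $\nu$ is coclosed, $\rho'=a^2\diag(-1,-1,2)$. By Lemma \ref{lem:dec}, $S^b=0$. The $(1,0)$-derivatives of the real form $\nu$ are among the components of $N$, so $N\not\equiv0$.
\end{example}

This proves Theorem \ref{thm:two}. We have not classified the three larger classes defined by a single component. The first seems the most approachable, because $Q$ is holomorphic on its members.

\begin{question}
Which compact complex threefolds admit a non-K\"ahler balanced metric with $N=0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Al} B. Alexandrov, \emph{$Sp(n)U(1)$-connections with parallel totally skew-symmetric torsion}, arXiv:math/0311248.

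\bibitem{AFS} B. Alexandrov, T. Friedrich and N. Schoemann, \emph{Almost Hermitian 6-manifolds revisited}, arXiv:math/0403131.

\bibitem{AHS} M. Atiyah, N. Hitchin and I. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{BP} G. Barbaro and F. Pediconi, \emph{On Bismut--Ambrose--Singer manifolds}, arXiv:2605.02485.

\bibitem{Bo} W. Boothby, \emph{Hermitian manifolds with zero curvature}, Michigan Math. J. \textbf{5} (1958), 229--233.

\bibitem{CL} S. Chen and J. Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.

\bibitem{FK} T. Friedrich and H. Kurke, \emph{Compact four-dimensional self-dual Einstein manifolds with positive scalar curvature}, Math. Nachr. \textbf{106} (1982), 271--299.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

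\bibitem{Hi} N. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. \textbf{43} (1981), 133--150.

\bibitem{Ni} L. Ni, \emph{Hermitian connections and holonomy with parallel torsions}, arXiv:2611.28243.

\bibitem{PZ} F. Podest\`a and F. Zheng, \emph{A note on compact homogeneous manifolds with Bismut parallel torsion}, arXiv:2310.14002.

\bibitem{Sch} N. Schoemann, \emph{Almost Hermitian structures with parallel torsion}, arXiv:math/0703193.

\bibitem{Ti} V. Timorin, \emph{K\"ahler metrics whose geodesics are circles}, arXiv:math/0112053.

\bibitem{WZ} Q. Wang and F. Zheng, \emph{Balanced Bismut torsion-parallel manifold with constant holomorphic sectional curvature}, arXiv:2609.26089.

\bibitem{ZZ1} Q. Zhao and F. Zheng, \emph{Curvature characterization of Hermitian manifolds with Bismut parallel torsion}, arXiv:2407.10497.

\bibitem{ZZ2} Q. Zhao and F. Zheng, \emph{On balanced Hermitian threefolds with parallel Bismut torsion}, arXiv:2506.15141.

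\bibitem{ZhouZ} W. Zhou and F. Zheng, \emph{Hermitian threefolds with vanishing real bisectional curvature}, Sci. Sinica Math. \textbf{52} (2022).

\end{thebibliography}

\end{document}
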